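\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\newcommand{\sr}{\mathsf{s}}
\newcommand{\rg}{\mathsf{r}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Cc}{\mathcal{C}_\mathsf{c}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\Sc}{\mathcal{S}_\mathsf{c}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\act}{\triangleright}
\newcommand{\ep}{\varepsilon}

\keywords{Gelfand duality, non-Hausdorff \'etale groupoid, Fell bundle, Zakrzewski morphism, word problem}

\title[Duality for Arbitrary Fell Bundles]{Dauns-Hofmann-Kumjian-Renault Duality for\\ Arbitrary Fell Bundles over \'Etale Groupoids}
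\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Bice's duality for corical Fell bundles over Hausdorff groupoids to all Fell bundles over \'etale groupoids with locally compact Hausdorff unit space. No expectation is needed and every C*-norm between the reduced and the full norm is allowed. For saturated bundles satisfying a sharp non-vanishing condition, we recover the groupoid and obtain all Zakrzewski morphisms. In general the algebraic side carries an embeddability condition, which we show is undecidable even in finite dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Historical Background}

There are two classical ways to carry the Gelfand representation beyond commutative C*-algebras. Dauns and Hofmann \cite{DH} let the values of the functions be non-commutative, while Kumjian \cite{Kum86} and Renault \cite{Ren} replaced their domain by an \'etale groupoid. Bice \cite{Bic21} combined the two and made the result functorial. His main theorem is an equivalence between `faithfully structured C*-algebras' $(A,S,Z,\Phi)$ and `corical' Fell bundles. Here $A$ is the reduced C*-algebra, $S$ is the semigroup of slice-supported sections, $Z$ consists of the scalar functions on the unit space and $\Phi$ is the canonical expectation.

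That theorem has three restrictions. The groupoids are Hausdorff. The morphisms come from star-bijective functors, which between groups are just isomorphisms. And coricality puts an invertible element in every fibre, which excludes all non-saturated bundles and even group actions on non-unital C*-algebras. Removing the first two restrictions is proposed in the concluding remarks of \cite{Bic21}.

The closest work since then concerns line bundles. Bice, Clark, Lin and McCormick \cite{BCLM} characterised twisted C*-algebras of Hausdorff \'etale groupoids, including the non-reduced ones, by `Cartan semigroups', which still come with an expectation. Taylor \cite{Tay} showed that Zakrzewski morphisms \cite{Zak,BuSt}, also called actors, describe the morphisms of Cartan pairs. He also showed that actors of general Fell bundles induce homomorphisms, and another such functor is constructed in \cite{Bic23}. Earlier, non-Hausdorff twisted groupoids were recovered from commutative subalgebras by Buss and Exel \cite{BE} and by Exel and Pitts \cite{EP}. For non-commutative diagonals, Exel \cite{Exe} and Kwa\'sniewski and Meyer \cite{KM} obtained Fell bundles over inverse semigroups. Buss and Meyer \cite[Theorem 6.1]{BM} determined when a saturated Fell bundle over the open slices of a given groupoid comes from one over the groupoid itself.

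Here we remove all three restrictions at once.

\subsection*{Motivation}

In \cite{Bic21} an arrow $\gamma$ is recovered as the ultrafilter of sections that are invertible at $\gamma$. Without invertibles, we turn from the product to the linear structure. Localising $S$ at a unit $x$ leaves the union $S_x$ of the fibres with source $x$, glued together at $0$. So the arrows are the \emph{maximal linear subspaces of $S_x$}, and each arrow is its own fibre. The job of the expectation is then done by the inequality $\|u-v\|\geq\|u\|$, valid for vectors in different fibres.

This leads us to \emph{Weyl triples} $(A,S,Z)$, defined by three axioms in Definition \ref{WeylTriple}. The maximal subspaces in a Weyl triple always form a partial groupoid $G$. We call the triple \emph{developable} if $G$ embeds continuously in an \'etale groupoid. Our results are as follows.
\begin{enumerate}
\item Arbitrary Fell bundles, each with a chosen completion, form a category equivalent to that of developable Weyl triples and all their structure-preserving morphisms (Theorem \ref{Duality}).
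\item For \emph{solid} triples, developability is automatic, the groupoid is recovered, and non-degenerate morphisms are exactly non-degenerate Zakrzewski morphisms (Theorem \ref{SolidDuality}). This covers all corical bundles and all saturated bundles with continuous norm and non-zero fibres, Hausdorff or not.
\item For continuous norms, developability is a purely algebraic property of $G$ (Corollary \ref{ContinuousCase}). It is undecidable for finite dimensional triples (Theorem \ref{Undecidable}), so no finite list of first order axioms can replace it.
\end{enumerate}
The morphisms in (1) ignore the base points of zero vectors, as they must. For example, $M_2$ can be graded over $\mathbb{Z}$ or over $\mathbb{Z}/3$ by placing $e_{12}$ in degree $1$, and both bundles yield the same triple.

\subsection*{Outline}

Part \ref{PartFell} treats sections, completions and morphisms of Fell bundles. In Part \ref{PartWeyl} we introduce Weyl triples and construct $G$ in \S\ref{Compatibility}. We examine when $G$ can be developed in \S\ref{Developments} and build the Weyl bundle in \S\ref{WeylBundle}. The dualities follow in \S\ref{CategoricalDuality}, and \S\ref{Obstructions} shows that their hypotheses can not be dropped.

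\part{Fell Bundles}\label{PartFell}

\section{Preliminaries}

\subsection{\'Etale Groupoids}

By an \emph{\'etale groupoid} we mean a topological groupoid $\Gamma$ whose source map $\sr$ is a local homeomorphism and whose unit space $X=\Gamma^0$ is locally compact and Hausdorff. We assume no countability, and $\Gamma$ need not be Hausdorff. We write $\Gamma x=\sr^{-1}\{x\}$. A \emph{slice} is a subset on which $\sr$ and the range map $\rg$ are injective. The following is \cite[Proposition 6.3]{BiSt}.

\begin{lem}\label{CompactSlice}
Every compact slice $K$ lies in an open slice.
\end{lem}

\begin{proof}
The pairs $(\alpha,\gamma)$ such that $\{\alpha,\gamma\}$ is a slice form an open set $R\supseteq K\times K$. Wallace's theorem yields open $W\supseteq K$ with $W\times W\subseteq R$.
\end{proof}

\subsection{Banach Bundles}

Norms on Banach bundles are only assumed to be upper semicontinuous. We use four standard facts, for which see \cite[Chapter II and Appendix C]{FD} and \cite[\S2.1]{BE}. In the first three, the base $T$ is locally compact and Hausdorff.
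\begin{itemize}
\item[(B1)] Every vector is a value of a compactly supported continuous section.
\item[(B2)] If $a$ is a continuous section then vectors $b_\lambda$ over $t_\lambda$ converge to $a(t)$ precisely when $t_\lambda\to t$ and $\|b_\lambda-a(t_\lambda)\|\to0$.
\item[(B3)] A $C_0(T)$-module of $C_0$-sections whose values are dense in each fibre is uniformly dense among all $C_0$-sections.
\item[(B4)] Take Banach spaces indexed by any topological space and a family of local sections, with open domains, passing through every vector. If their linear combinations have upper semicontinuous norms where defined then a unique Banach bundle topology makes them continuous. If the given sections have continuous norms then so does the bundle.
\end{itemize}

\subsection{Fell Bundles}

A \emph{Fell bundle} \cite{Kum98,BE} is a Banach bundle $\rho:B\twoheadrightarrow\Gamma$ over an \'etale groupoid with a continuous associative bilinear product $B_\alpha\times B_\gamma\to B_{\alpha\gamma}$ and a continuous antilinear involution $B_\gamma\to B_{\gamma^{-1}}$ such that
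\[(ab)^*=b^*a^*,\qquad\|ab\|\leq\|a\|\|b\|,\qquad\|b^*b\|=\|b\|^2\qquad\text{and}\qquad b^*b\geq0.\]
Zero fibres are allowed. We call $\rho$ \emph{continuous} if its norm is, and \emph{saturated} if $B_\alpha B_\gamma$ always has dense span in $B_{\alpha\gamma}$.

\begin{dfn}
We call $\rho$ \emph{solid} if it is saturated and, for each $x\in X$, some continuous section over $X$ has norm at least $1$ on a neighbourhood of $x$.
\end{dfn}

Continuous saturated bundles with non-zero fibres are solid. So are the corical bundles of \cite{Bic21}, which are saturated and have a continuous unit section of norm $1$.

\section{Slice-Supported Sections}

\begin{center}
\textbf{In this section $\rho:B\twoheadrightarrow\Gamma$ is any Fell bundle and $X=\Gamma^0$.}
\end{center}

For an open slice $U$, let $\Cc^\rho(U)$ and $\Cz^\rho(U)$ denote the continuous sections over $U$ that have compact support or vanish at infinity, extended by zero to $\Gamma$. Let
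\[\Sc(\rho)=\bigcup_U\Cc^\rho(U),\qquad\Cc(\rho)=\mathrm{span}(\Sc(\rho))\qquad\text{and}\qquad\Sl(\rho)=\cl_\infty(\Sc(\rho)),\]
the closure being uniform. Under convolution, $\Cc(\rho)$ is a *-algebra. For any section $a$, let $\supp(a)=\{\gamma:a(\gamma)\neq0\}$ and $K_\ep(a)=\{\gamma:\|a(\gamma)\|\geq\ep\}$. For $z\in C_0(X)$, let $az(\gamma)=z(\sr(\gamma))a(\gamma)$ and $za(\gamma)=z(\rg(\gamma))a(\gamma)$.

Let $B^x$ be the set of sections over $\Gamma x$ with at most one non-zero value. We regard $B^x$ as the union of the fibres over $\Gamma x$ with their zeros identified, and write $\rg(v)$ for the range of the base point of any non-zero $v\in B^x$. If $u,v\in B^x$ lie in different fibres then $\|u-v\|_\infty=\max(\|u\|,\|v\|)$. Any slice-supported section $a$ restricts to an element $a^x\in B^x$.

\begin{lem}\label{Sections}
Take $a,b\in\Sl(\rho)$ and $\ep>0$.
\begin{enumerate}
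\item $\supp(a)$ is a slice, $x\mapsto\|a^x\|$ is upper semicontinuous and $K_\ep(a)$ is compact.
\item If $W\supseteq K_\ep(a)$ is an open slice then $\|a-c\|_\infty\leq\ep$, for some $c\in\Cc^\rho(W)$.
\item If $a^x=b^x$ then $\|a^y-b^y\|_\infty\to0$ as $y\to x$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims in (1) hold on $\Sc(\rho)$ and pass to uniform limits. Take $a'\in\Cc^\rho(U)$ with $\|a-a'\|_\infty<\ep/2$. Then $K_\ep(a)$ is the part of the compact slice $K_{\ep/2}(a')$ with sources in the closed set $\{x:\|a^x\|\geq\ep\}$. This proves (1). For (2), take $c=fa'$, where $f\in C_c(U\cap W,[0,1])$ is $1$ on $K_\ep(a)$.

If $a^x=b^x=0$ then (3) follows from (1). Otherwise $a(\gamma)=b(\gamma)\neq0$, for some $\gamma\in\Gamma x$. Given $0<\delta<\|a(\gamma)\|$, take $a'\in\Cc^\rho(U)$ and $b'\in\Cc^\rho(V)$ within $\delta$ of $a$ and $b$. Then $\gamma\in U\cap V$, so $a'^y$ and $b'^y$ lie in the same fibre for $y$ near $x$. Upper semicontinuity on $U\cap V$ then yields $\limsup_{y\to x}\|a^y-b^y\|_\infty\leq4\delta$.
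\end{proof}

We say $u_\lambda\in B^{x_\lambda}$ \emph{converges} to $u\in B^x$ if $x_\lambda\to x$ and $\|u_\lambda-a^{x_\lambda}\|_\infty\to0$, where $a\in\Sl(\rho)$ and $a^x=u$. Such an $a$ exists by (B1), and its choice is irrelevant by (3) above. Note that then $\limsup\|u_\lambda\|\leq\|u\|$.

\begin{lem}\label{Recognition}
A slice-supported section $a$ lies in $\Sl(\rho)$ as long as $x\mapsto a^x$ preserves convergence and $C=\{x:\|a^x\|\geq\ep\}$ is compact, for every $\ep>0$.
\end{lem}

\begin{proof}
For $x\in C$, let $\kappa(x)$ be the point of $K_\ep(a)$ with source $x$. Given an open slice $U\ni\kappa(x)$, take $b\in\Cc^\rho(U)$ with $b^x=a^x$. For $y\in C$ near $x$, we have $\|a^y-b^y\|_\infty<\ep$ and hence $\kappa(y)\in U$. So $\kappa$ is continuous and $K_\ep(a)=\kappa[C]$ lies in an open slice $W$. Near each point of $C$, some element of $\Cc^\rho(W)$ approximates $a$ to within $\ep$, and off $C$ the zero section does. A partition of unity on $X$ then yields an element of $\Cc^\rho(W)$ within $\ep$ of $a$ everywhere.
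\end{proof}

The next lemma is a variant of a result in \cite[Appendix B]{BM}.

\begin{lem}\label{Extension}
A map $\iota$ from $\bigcup_U\Cz^\rho(U)$ to a vector space which is linear on each $\Cz^\rho(U)$ extends linearly to their span.
\end{lem}

\begin{proof}
We show by induction on $n$ that $\sum_{k\leq n}a_k=0$, with $a_k\in\Cz^\rho(U_k)$, implies $\sum_{k\leq n}\iota(a_k)=0$. This is clear for $n=1$. Otherwise $a_n\in\Cz^\rho(O)$, where $O=\bigcup_{k<n}(U_k\cap U_n)$. Cohen factorisation gives $a_n=fb$ with $f\in C_0(O)$ and $b\in\Cz^\rho(O)$. Sums of closed ideals are closed, so $f=\sum_{k<n}f_k$ with $f_k\in C_0(U_k\cap U_n)$. Then $\sum_{k\leq n}\iota(a_k)=\sum_{k<n}\iota(a_k+f_kb)=0$.
\end{proof}

\subsection{Completions}

Any C*-seminorm $p$ on $\Cc(\rho)$ satisfies $p(a)\leq\|a\|_\infty$ on $\Sc(\rho)$. Indeed, $a^*a$ lies in the C*-algebra $\Cz^\rho(O)\subseteq\Cc(\rho)$, for some relatively compact open $O\subseteq X$. So there is a largest C*-seminorm, the \emph{full} norm. The \emph{reduced} norm comes from convolution on the Hilbert modules $\bigoplus_{\gamma\in\Gamma x}B_\gamma$ and dominates $\|\cdot\|_\infty$.

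\begin{dfn}
A \emph{completed Fell bundle} is a pair $(\rho,p)$, where $p$ is a C*-seminorm on $\Cc(\rho)$ such that $\|a-b\|_\infty\leq p(a-b)$, for all $a,b\in\Sc(\rho)$. We denote the Hausdorff completion of $\Cc(\rho)$ by $C^*_p(\rho)$.
\end{dfn}

In particular, $p$ can be any C*-norm between the reduced and the full norm.

\begin{prp}\label{Completion}
We can identify $\Sl(\rho)$, as a *-semigroup, with the closure of $\Sc(\rho)$ in $C^*_p(\rho)$. Then, for all $a,b\in\Sl(\rho)$, we have $\|a\|=\|a\|_\infty$ and
\begin{equation}\label{Lipschitz}
\|a-b\|_\infty\leq\|a-b\|\leq3\|a-b\|_\infty.
\end{equation}
If $\supp(a)\cup\supp(b)$ is a slice then the pointwise sum $a+b$ lies in $\Sl(\rho)$ and agrees with the sum in $C^*_p(\rho)$.
\end{prp}

\begin{proof}
Say $a\in\Cc^\rho(U)$, $b\in\Cc^\rho(V)$ and $\|a-b\|_\infty<\ep$. Then $K_\ep(a)\subseteq U\cap V$, so some $f\in C_c(U\cap V,[0,1])$ is $1$ on $K_\ep(a)$. As $a-fa\in\Cc^\rho(U)$ and $fa-b\in\Cc^\rho(V)$, we get $p(a-b)\leq\ep+2\ep$. This proves \eqref{Lipschitz} on $\Sc(\rho)$, so its two completions coincide. Products and adjoints of slice-supported sections respect uniform limits, so these agree too. For the last claim, put $K_\ep(a)\cup K_\ep(b)$ in one open slice and apply Lemma \ref{Sections}(2) to both $a$ and $b$.
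\end{proof}

\section{Morphisms}

Take Fell bundles $\rho:B\twoheadrightarrow\Gamma$ and $\rho':B'\twoheadrightarrow\Gamma'$ with unit spaces $X$ and $X'$. By Gelfand duality, the *-homomorphisms $C_0(X)\to C_0(X')$ are the maps $z\mapsto z\circ\phi$, extended by zero, where $\phi:Y\to X$ is proper and continuous and $Y\subseteq X'$ is open.

\begin{dfn}
A \emph{Fell morphism} $(\beta,\phi)$ from $\rho$ to $\rho'$ consists of such a $\phi$ and maps $\beta_y:B^{\phi(y)}\to B'^y$, for $y\in Y$, with the following properties.
\begin{itemize}
\item[(M1)] $\beta_y$ maps each fibre linearly and contractively into a fibre.
\item[(M2)] Say $0\neq v\in B^{\phi(y)}$ and $u\in B^{\rg(v)}$. If $\beta_y(v)=0$ then $\beta_y(uv)=0$. Otherwise $y'=\rg(\beta_y(v))$ lies in $Y$ and
\[\phi(y')=\rg(v),\qquad\beta_{y'}(v^*)=\beta_y(v)^*\qquad\text{and}\qquad\beta_y(uv)=\beta_{y'}(u)\beta_y(v).\]
\item[(M3)] If $y_\lambda\to y$ in $Y$ and $B^{\phi(y_\lambda)}\ni u_\lambda\to u$ then $\beta_{y_\lambda}(u_\lambda)\to\beta_y(u)$.
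\end{itemize}
\end{dfn}

Fell morphisms compose, via $\phi\circ\phi'$ and $\beta'_y\circ\beta_{\phi'(y)}$. Note that (M1) alone implies
\begin{equation}\label{BetaLipschitz}
\|\beta_y(u)-\beta_y(v)\|_\infty\leq2\|u-v\|_\infty.
\end{equation}
For $a\in\Sl(\rho)$, define a section $\beta_*(a)$ of $\rho'$ by $\beta_*(a)^y=\beta_y(a^{\phi(y)})$, for $y\in Y$, and $\beta_*(a)^y=0$ otherwise.

\begin{prp}\label{Induced}
The map $\beta_*$ is a *-semigroup homomorphism from $\Sl(\rho)$ to $\Sl(\rho')$. For any completion $(\rho',p')$, its restriction to $\Sc(\rho)$ extends to a *-homomorphism $\Cc(\rho)\to C^*_{p'}(\rho')$.
\end{prp}

\begin{proof}
By (M2), $\beta_*(a^*)=\beta_*(a)^*$. So $\rg$, like $\sr$, is injective on $\supp(\beta_*(a))$. Then (M2) also yields $\beta_*(ab)=\beta_*(a)\beta_*(b)$. By (M3), $y\mapsto\beta_*(a)^y$ preserves convergence in $Y$. Hence $\{y:\|\beta_*(a)^y\|\geq\ep\}$ is closed in the compact set $\phi^{-1}\{x:\|a^x\|\geq\ep\}$. It is thus compact, so convergence to points outside $Y$ is preserved too. By Lemma \ref{Recognition}, $\beta_*(a)\in\Sl(\rho')$.

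If $a,b\in\Cz^\rho(U)$ then (M1), applied to $a,b$ and to $a^*,b^*$, shows that the supports of $\beta_*(a)$ and $\beta_*(b)$ lie in a common slice. By Proposition \ref{Completion}, $\beta_*$ is therefore linear from $\Cz^\rho(U)$ to $C^*_{p'}(\rho')$, and Lemma \ref{Extension} applies.
\end{proof}

We call $(\beta,\phi)$ \emph{bounded} from $(\rho,p)$ to $(\rho',p')$ if this *-homomorphism is $p$-contractive, which is automatic when $p$ is the full norm. It then extends to $C^*_p(\rho)$. By \eqref{Lipschitz} and \eqref{BetaLipschitz}, the extension agrees with $\beta_*$ on $\Sl(\rho)$, so we call it $\beta_*$ too. Let $\mathbf{Fell}$ be the category of completed Fell bundles and bounded Fell morphisms.

\subsection{Actors}

Keeping track of zero vectors leads to Zakrzewski morphisms. We use the following form of them, cf. \cite{BuSt,Tay}.

\begin{dfn}
An \emph{actor} from $\Gamma$ to $\Gamma'$ consists of $\phi$ as above and a continuous map $(\gamma,y)\mapsto\gamma\act y\in\Gamma'y$, defined when $\sr(\gamma)=\phi(y)$, such that $y'=\rg(\gamma\act y)\in Y$ and
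\[\phi(y)\act y=y,\qquad\phi(y')=\rg(\gamma)\qquad\text{and}\qquad(\alpha\gamma)\act y=(\alpha\act y')(\gamma\act y).\]
A \emph{Fell actor} is an actor together with linear maps $\beta_y:B_\gamma\to B'_{\gamma\act y}$ such that $(v,y)\mapsto\beta_y(v)$ is continuous, $\beta_{y'}(v^*)=\beta_y(v)^*$ and $\beta_y(uv)=\beta_{y'}(u)\beta_y(v)$. It is \emph{non-degenerate} if each *-homomorphism $\beta_y:B_{\phi(y)}\to B'_y$ is non-degenerate.
\end{dfn}

Between groups, the actors with $Y\neq\emptyset$ are exactly the homomorphisms. Every Fell actor yields a Fell morphism. Indeed, contractivity follows from the C*-identity. Condition (M3) follows from (B2) when $u_\lambda=a^{\phi(y_\lambda)}$, for some $a\in\Cc^\rho(U)$ with $\phi(y)\in\sr[U]$, and then from \eqref{BetaLipschitz} in general.

\part{Weyl Triples}\label{PartWeyl}

\section{Preliminaries}

We consider triples $(A,S,Z)$ where
\begin{itemize}
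\item $A$ is a C*-algebra and $S$ is a closed *-subsemigroup with dense span,
\item $S$ contains the \emph{diagonal} $D=C^*(\{a^*a:a\in S\})$, and
\item $Z=C_0(X)$ comes with a non-degenerate *-homomorphism to the centre of the multiplier algebra $\mathsf{M}(D)$.
\end{itemize}
The first two conditions follow \cite{BCLM}, except that $D$ need not be commutative. An approximate unit $(e_\lambda)$ of $D$ is also one for $A$, so $\mathsf{M}(D)\subseteq\mathsf{M}(A)$. As $S$ is closed, it is invariant under multiplication by $\mathsf{M}(D)$ on both sides, in particular by $Z$ and $\mathbb{C}$.

For $x\in X$, let $Z^x$ consist of the $z\in Z$ with values in $[0,1]$ that are $1$ near $x$. For $a\in A$, let
\[\|a\|_x=\inf_{z\in Z^x}\|az\|.\]
This infimum is a limit as the support of $z$ shrinks, so $\|\cdot\|_x$ is a seminorm. The \emph{germ} $a_x$ is the image of $a$ in the associated normed space $A_x$, and $T_x=\{a_x:a\in T\}$. The function $x\mapsto\|a\|_x$ is upper semicontinuous, $(az)_x=z(x)a_x$, and $\mathsf{M}(A)$ acts contractively on $A_x$ from the left.

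Note $D_x$ is the usual fibre of the $C_0(X)$-algebra $D$, so it is a C*-algebra. For $d\in D$, the function $x\mapsto\|d\|_x$ vanishes at infinity and has supremum $\|d\|$ (see \cite[Appendix C]{Wil}). For $a\in S$, we have $\|a\|_x^2=\|a^*a\|_x$. Thus $\|a\|=\sup_x\|a\|_x$ and
\[X_\ep(a)=\{x\in X:\|a\|_x\geq\ep\}\]
is compact, for all $\ep>0$.

We call $u,v\in S_x$ \emph{compatible}, written $u\sim v$, if $\mathbb{C}u+\mathbb{C}v\subseteq S_x$. For $a,b\in S$, we write $a\sim b$ if $a_x\sim b_x$ and $(a^*)_x\sim(b^*)_x$, for all $x\in X$.

\begin{dfn}\label{WeylTriple}
We call $(A,S,Z)$ a \emph{Weyl triple} if, for all $a,b\in S$, $x\in X$ and $u,v\in S_x$,
\begin{gather*}
\tag{Normal}\label{Normal}Za\subseteq\cl(aZ).\\
\tag{Discrete}\label{Discrete}\|u-v\|<\|u\|\quad\Rightarrow\quad u-v\in S_x.\\
\tag{Summable}\label{Summable}a\sim b\quad\Rightarrow\quad a+b\in S.
\end{gather*}
A \emph{morphism} to another Weyl triple $(A',S',Z')$ is a pair of *-homomorphisms $\pi:A\to A'$ and $\zeta:Z\to Z'$ with $\pi[S]\subseteq S'$ and $\pi(az)=\pi(a)\zeta(z)$. We denote the resulting category by $\mathbf{Weyl}$.
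\end{dfn}

\begin{prp}\label{Example}
Every completed Fell bundle yields a Weyl triple
\[\langle\rho,p\rangle=(C^*_p(\rho),\Sl(\rho),C_0(\Gamma^0)).\]
The map $a^x\mapsto a_x$ is a bijection from $B^x$ onto $S_x$, linear and isometric on each fibre. Non-zero germs are compatible precisely when they lie in the same fibre.
\end{prp}

\begin{proof}
Here $D=\Cz^\rho(X)\subseteq S$, and $Z$ acts on $S$ pointwise. By \eqref{Lipschitz},
\[\|a^x-b^x\|_\infty\leq\|a_x-b_x\|\leq3\inf_{z\in Z^x}\|(a-b)z\|_\infty.\]
With Lemma \ref{Sections}(3), this gives the bijection. It is linear and isometric on $B_\gamma$, as we can take all representatives in $\Cc^\rho(U)$, for one $U\ni\gamma$. Also $\|u-v\|<\|u\|$ forces $u$ and $v$ into the same fibre. This proves \eqref{Discrete} and shows that the sets $B_\gamma\setminus\{0\}$ partition $S_x\setminus\{0\}$ into relatively open sets. A complex subspace remains connected when $0$ is removed, so the description of compatibility follows. Thus $a\sim b$ means that $\supp(a)\cup\supp(b)$ is a slice, and Proposition \ref{Completion} yields \eqref{Summable}.

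For $a\in\Sc(\rho)$ and $z\in Z$, Tietze's theorem yields $z'\in Z$ with $\|z'\|\leq\|z\|$ and $z'\circ\sr=z\circ\rg$ on $\supp(a)$. Then $za=az'$, and \eqref{Normal} follows by approximation.
\end{proof}

We thus have a functor $\mathsf{Ab}:\mathbf{Fell}\to\mathbf{Weyl}$ taking $(\rho,p)$ to $\langle\rho,p\rangle$ and $(\beta,\phi)$ to the pair consisting of $\beta_*$ and $z\mapsto z\circ\phi$.

\section{Compatibility}\label{Compatibility}

\begin{center}
\textbf{In \S\S\ref{Compatibility}--\ref{WeylBundle} we fix a Weyl triple $(A,S,Z)$.}
\end{center}

\begin{prp}\label{Classes}
For $0\neq v\in S_x$, the set $[v]=\{u\in S_x:u\sim v\}$ is the unique maximal subspace of $S_x$ containing $v$. Moreover, for all $u\in S_x$,
\begin{equation}\label{Close}
\|u-v\|<\|v\|\qquad\Rightarrow\qquad u\in[v].
\end{equation}
\end{prp}

\begin{proof}
Say $u,w\in[v]$. For small $\delta>0$, we can apply \eqref{Discrete} to $v+\delta u$ and $v-\delta w$, showing that $u+w\in S_x$. The same applies with $u+\lambda v$ in place of $u$, so $u+w\in[v]$. Thus $[v]$ is a subspace. It contains every subspace of $S_x$ containing $v$.

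If $\|u-v\|<\|v\|$ then \eqref{Discrete} yields $\lambda v-\mu u\in S_x$, for all $(\lambda,\mu)$ near $(1,1)$. So, inside $L=\mathbb{C}u+\mathbb{C}v$, the set $S_x\cap L$ has an interior point $w\neq0$. For any $t\in L$, applying \eqref{Discrete} to $w$ and $w-\delta t$, for small $\delta>0$, shows that $t\in S_x$.
\end{proof}

Let $G$ be the disjoint union, over $x\in X$, of the sets of non-zero maximal subspaces $\gamma$ of $S_x$, and put $\sr(\gamma)=x$. When $a\in S$ and $a_x\neq0$, we write $a[x]=[a_x]\in G$. We now define ranges, products and adjoints.

Take non-zero $u\in S_x$. By \eqref{Normal} and non-degeneracy, $Zu=\mathbb{C}u$. So there is a unique $\rg(u)\in X$ such that
\[zu=z(\rg(u))u,\quad\text{for all }z\in Z.\]
A sum of eigenvectors for distinct characters is not an eigenvector, so $\rg$ has a constant value $\rg(\gamma)$ on each $\gamma\setminus\{0\}$. For $x\in X_\ep(a)$ and $z,z'\in Z$, note that $\ep|z(\rg(a_x))-z'(x)|\leq\|za-az'\|$. By \eqref{Normal}, $x\mapsto z(\rg(a_x))$ is therefore a uniform limit of continuous functions on $X_\ep(a)$. Hence
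\begin{equation}\label{RangeCts}
x\mapsto\rg(a_x)\text{ is continuous on }X_\ep(a).
\end{equation}

If $v\in S_x$, $\rg(v)=y$ and $a\in A$ then $av=azv$, for all $z\in Z^y$, so $\|av\|\leq\|a\|_y\|v\|$. For $u=a_y\in S_y$, we can thus define $uv=av\in S_x$. This product is bilinear on each pair of maximal subspaces, associative and submultiplicative.

For the adjoint, let $\|c\|_{y,x}=\inf\{\|z'cz\|:z'\in Z^y,\ z\in Z^x\}=\|c^*\|_{x,y}$. For $a\in S$, this equals $\|a\|_x$ when $a_x$ is non-zero with range $y$, and $0$ otherwise. In the former case, $(a^*)_y$ must then have range $x$ and the same norm. If $c$ is a linear combination of such elements $a$, for fixed $x$ and $y$, then
\[\|c\|_x=\|c\|_{y,x}=\|c^*\|_{x,y}=\|c^*\|_y.\]
So $(a_x)^*=(a^*)_y$ defines an antilinear isometry on each $\gamma\in G$. It is involutive and reverses products, so $\gamma^*\in G$. Also $u^*u$ is a positive element of $D_x$ of norm $\|u\|^2$.

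\begin{prp}\label{PartialProduct}
Say $\alpha,\gamma\in G$, $\sr(\alpha)=\rg(\gamma)$ and $\alpha\gamma=\{uv:u\in\alpha,\,v\in\gamma\}\neq\{0\}$. Then $\alpha\gamma$ lies in a unique $\alpha\cdot\gamma\in G$. Every non-zero $D_x$ belongs to $G$, and
\[\gamma^*\cdot\gamma=D_{\sr(\gamma)},\qquad D_{\rg(\gamma)}\cdot\gamma=\gamma=\gamma\cdot D_{\sr(\gamma)}\qquad\text{and}\qquad(\alpha\cdot\gamma)^*=\gamma^*\cdot\alpha^*.\]
\end{prp}

\begin{proof}
Take $u,u'\in\alpha$ and $v,v'\in\gamma$ with $uv\neq0\neq u'v'$. As $\alpha$ is not a union of two proper subspaces, we have $w\in\alpha$ with $wv\neq0\neq wv'$. As $\alpha v$, $w\gamma$ and $\alpha v'$ are subspaces, $[uv]=[wv]=[wv']=[u'v']$.

If $\{0\}\neq D_x\subseteq\gamma$ and $u\in\gamma$ then polarisation yields $D_xu\subseteq D_x$. Hence $u=\lim e_\lambda u\in D_x$, so $\gamma=D_x$. The identities now follow from $u^*u\neq0$, from \eqref{Close} and the approximate unit, and from $(uv)^*=v^*u^*$.
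\end{proof}

We call $G$ the \emph{Weyl partial groupoid} of the triple.

\section{Developments}\label{Developments}

\begin{dfn}
A \emph{development} is an \'etale groupoid $\Gamma$ with $\Gamma^0=X$, together with an injection $G\to\Gamma$ that preserves $\sr$, $\rg$ and all defined products, and makes $x\mapsto a[x]$ continuous on $X_\ep(a)$, for all $a\in S$ and $\ep>0$. If one exists, the triple is \emph{developable}.
\end{dfn}

The term is borrowed from the theory of pseudogroups, cf. \cite{BW}. We regard the injection as an inclusion, noting that it identifies $D_x$ with $x$ and $\gamma^*$ with $\gamma^{-1}$. For $\langle\rho,p\rangle$, Proposition \ref{Example} identifies $G$ with $\{\gamma\in\Gamma:B_\gamma\neq\{0\}\}$. As $\sr$ is a homeomorphism on each compact slice $K_\ep(a)$, the base of $\rho$ is a development.

Our aim here is to show that the topology can usually be had for free. The key point is that compatibility spreads from a point to its neighbours.

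\begin{lem}\label{Spreading}
If $a,b\in S$, $a_x\sim b_x$ and $\ep>0$ then $a[y]=b[y]$, for all $y\in X_\ep(a)\cap X_\ep(b)$ near $x$.
\end{lem}

\begin{proof}
Take $n\geq1$ with $\|a-b\|\leq n\ep/6$ and let $l_k=(1-\frac kn)a+\frac knb$. As $a_x\sim b_x$, we have $c_0,\ldots,c_n\in S$ with $(c_k)_x=(l_k)_x$, $c_0=a$ and $c_n=b$. For $y$ near $x$, we have $\|c_k-l_k\|_y<\ep/12$, for all $k$. Suppose such a $y$ lies in $X_\ep(a)\cap X_\ep(b)$ and $a[y]\neq b[y]$. Then $\|l_k\|_y\geq\ep/2$, by \eqref{Close}, so
\[\|c_k-c_{k+1}\|_y<\ep/3<5\ep/12<\|c_k\|_y.\]
Now \eqref{Close} yields $a[y]=c_0[y]=\cdots=c_n[y]=b[y]$, a contradiction.
\end{proof}

Call $T\subseteq S$ \emph{firm} at $x$ if there are a finite $F\subseteq T$ and $\ep>0$ such that $\bigcup_{a\in F}X_\ep(a)$ is a neighbourhood of $x$. Note that
\begin{equation}\label{Firm}
T\text{ is firm at }x\quad\text{and}\quad T_x\subseteq\cl(\mathrm{span}(T'_x))\qquad\Rightarrow\qquad T'\text{ is firm at }x.
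\end{equation}
Indeed, each $a\in F$ satisfies $\|a-\sum\lambda_kb_k\|_y<\ep/2$ at $y=x$, and hence near $x$, for finitely many $b_k\in T'$. Then $\sum|\lambda_k|\|b_k\|_y\geq\ep/2$ on $X_\ep(a)$ near $x$. In particular, firmness depends only on $T_x$, so we can speak of firm subsets of $S_x$.

\begin{dfn}
We call $(A,S,Z)$
\begin{enumerate}
\item \emph{tame} if every non-zero product $\alpha\gamma$ of elements of $G$ is firm.
\item \emph{continuous} if $x\mapsto\|d\|_x$ is continuous, for all $d\in D$.
\item \emph{solid} if each $D_x$ is firm and $\gamma^*\gamma$ has dense span in $D_{\sr(\gamma)}$, for all $\gamma\in G$.
\end{enumerate}
\end{dfn}

Continuous triples are tame. In a tame triple every $\gamma\in G$ is firm, as $\gamma D_{\sr(\gamma)}\subseteq\gamma$.

\begin{prp}\label{Topology}
If the triple is tame then $G$ has a topology such that
\begin{enumerate}
\item $\sr$ is a local homeomorphism and $x\mapsto a[x]$ is continuous on each $X_\ep(a)$,
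\item $\rg$ and $*$ are continuous and the non-zero $D_x$ form an open subset, and
\item the product is continuous, with open domain in $\{(\alpha,\gamma):\sr(\alpha)=\rg(\gamma)\}$.
\end{enumerate}
\end{prp}

\begin{proof}
Call a section $\sigma:N\to G$ of $\sr$ on an open set $N$ \emph{coherent} if, whenever $x\in N$, $a\in S$, $a_x\in\sigma(x)$ and $\delta>0$, we have $a[y]=\sigma(y)$, for all $y\in X_\delta(a)$ near $x$. As each $\sigma(x)$ is firm, coherent sections that agree at $x$ must agree near $x$.

Given $\gamma\in G$, take $F$ and $\ep$ witnessing its firmness. By Lemma \ref{Spreading}, on a small open $N\ni\sr(\gamma)$ we can define
\begin{equation}\label{Chart}
\sigma(y)=b[y],\quad\text{for any }b\in F\text{ with }y\in X_\ep(b).
\end{equation}
To see that $\sigma$ is coherent, take $x\in N$ and $a_x\in\sigma(x)$. As the sets $X_\ep(b)$ are closed, any $y$ near $x$ lies in some $X_\ep(b)$ containing $x$. For these $b$ we have $a_x\sim b_x$, and Lemma \ref{Spreading} applies again. So the images of coherent sections form a basis for a topology satisfying (1).

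By \eqref{Chart} and the pasting lemma for finite closed covers, a map on $G$ is continuous if its composite with $x\mapsto a[x]$ is continuous on each $X_\ep(a)$. This applies to $\rg$ and $*$, by \eqref{RangeCts} and $a[x]^*=a^*[\rg(a_x)]$. When $\gamma=D_x$ we can take $F\subseteq D$, so $\sigma(y)=D_y$ on $N$. This proves (2).

For (3), say $\alpha\cdot\gamma$ is defined and let $\sigma$ be a coherent section through it. The firmness of $\alpha\gamma$ is witnessed by some $\ep>0$ and finitely many products $a_kb_k$, where $a_k,b_k\in S$ have norm at most $1$ and have germs in $\alpha$ and $\gamma$ respectively. Take $(\alpha',\gamma')$ near $(\alpha,\gamma)$ with $\sr(\alpha')=\rg(\gamma')$, and let $y=\sr(\gamma')$. Then $\|a_kb_k\|_y\geq\ep$, for some $k$. Thus $\|b_k\|_y\geq\ep$, so coherence yields $b_k[y]=\gamma'$. Then $\|a_k\|_{\rg(\gamma')}\geq\ep$, so coherence yields $a_k[\rg(\gamma')]=\alpha'$. Hence $\alpha'\cdot\gamma'$ is defined and equals $(a_kb_k)[y]=\sigma(y)$.
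\end{proof}

\begin{thm}\label{Tame}
A tame triple is developable if and only if there is an injection of $G$ into an abstract groupoid which preserves all defined products.
\end{thm}

\begin{proof}
Necessity is clear. For the converse, let $W$ be the space of words $(\gamma_1,\ldots,\gamma_n)$ in $G$ with $\sr(\gamma_k)=\rg(\gamma_{k+1})$, including an empty word at each $x\in X$. This is a topological category under concatenation and $\sr:W\to X$ is a local homeomorphism. Let $\approx$ be the congruence generated by two moves: replace adjacent letters $\alpha,\gamma$ by $\alpha\cdot\gamma$ when it is defined, or delete a letter $D_x$.

Take continuous local sections $\sigma$ and $\tau$ of $W\to X$. If $\sigma(x)$ and $\tau(x)$ differ by one move then so do $\sigma(y)$ and $\tau(y)$, for all $y$ near $x$, by Proposition \ref{Topology}. Hence $\{y:\sigma(y)\approx\tau(y)\}$ is open. So, for $\Gamma=W/{\approx}$, the maps $W\to\Gamma\to X$ are local homeomorphisms. Concatenation and the map $(\gamma_1,\ldots,\gamma_n)\mapsto(\gamma_n^*,\ldots,\gamma_1^*)$ then descend to continuous operations, making $\Gamma$ an \'etale groupoid with unit space $X$.

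The canonical map $G\to\Gamma$ is continuous and preserves $\sr$, $\rg$ and products. A product-preserving map from $G$ to a groupoid takes each $D_x$ to a unit, and its extension to words is unchanged by the moves. If one such map is injective then so is $G\to\Gamma$, making $\Gamma$ a development.
\end{proof}

\begin{cor}\label{SolidGroupoid}
A solid triple is tame, and $G$ is itself a development.
\end{cor}

\begin{proof}
Say $\sr(\alpha)=\rg(\gamma)=y$ and $\sr(\gamma)=x$. If $v\in\gamma$ and $\alpha v=\{0\}$ then $\alpha^*\alpha v=\{0\}$, so $D_yv=\{0\}$ and $v=0$. Thus all products of composable pairs are defined. Likewise, every composable triple contains vectors with non-zero product, which yields associativity. So $G$ is a groupoid, with a unit $D_x\neq\{0\}$ for each $x\in X$. Moreover, $\gamma^*\alpha^*\alpha\gamma$ has dense span in $D_x$, so it is firm by \eqref{Firm}. As $\|cb\|_{x'}\leq\|c\|\|b\|_{x'}$, for all $x'\in X$, it follows that $\alpha\gamma$ is firm. Now apply Proposition \ref{Topology}.
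\end{proof}

\section{The Weyl Bundle}\label{WeylBundle}

\begin{thm}\label{Representation}
For every development $\Gamma$ of $(A,S,Z)$, there is a completed Fell bundle $(\rho,p)$ over $\Gamma$ with $\langle\rho,p\rangle\cong(A,S,Z)$. If the triple is continuous then so is $\rho$. If it is solid and $\Gamma=G$ then $\rho$ is solid.
\end{thm}

\begin{proof}
Let $B_\gamma=\gamma$, for $\gamma\in G$, and $B_\gamma=\{0\}$ otherwise, with the operations from \S\ref{Compatibility}. For $a\in S$, define a section $\widehat a$ by $\widehat a(a[x])=a_x$, with value zero elsewhere. Its support is a slice, as $\supp(\widehat a)^{-1}=\supp(\widehat{a^*})$. Also $K_\ep(\widehat a)$ is a continuous image of $X_\ep(a)$ and thus compact. For an open slice $U$, let
\[S_U=\{a\in S:\supp(\widehat a)\subseteq U\}.\]
This is a subspace, by \eqref{Summable}, and closed, by \eqref{Close}. On $S_U$, the map $a\mapsto\widehat a$ is a linear isometry respecting the action of $Z$.

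For $a\in S$, let $a_{(\ep)}=af(a^*a)\in S$, where $f:\mathbb{R}_+\to[0,1]$ is continuous, $0$ on $[0,\ep^2]$ and $1$ on $[4\ep^2,\infty)$. As $\gamma D_{\sr(\gamma)}\subseteq\gamma$, for all $\gamma\in G$,
\begin{equation}\label{CutDown}
\|a-a_{(\ep)}\|\leq2\ep\qquad\text{and}\qquad\supp(\widehat{a_{(\ep)}})\subseteq K_\ep(\widehat a).
\end{equation}
By Lemma \ref{CompactSlice}, it follows that $\bigcup_US_U$ is dense in $S$.

We claim that $(S_U)_x=\gamma$ whenever $\gamma\in U\cap G$ and $x=\sr(\gamma)$. Take $0\neq a_x\in\gamma$ and $\ep<\|a\|_x$. By continuity, $a[y]\in U$, for all $y\in X_\ep(a)$ near $x$. So $a_{(\ep)}z\in S_U$, for some $z\in Z^x$, and \eqref{CutDown} shows that $(S_U)_x$ is dense in $\gamma$. Moreover, every $u\in(S_U)_x$ has a representative in $S_U$ of norm at most $2\|u\|$. As $S_U$ is complete, absolutely convergent series converge in $(S_U)_x$. This proves the claim and shows that $\gamma$ is a Banach space.

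Now apply (B4) to the local sections $\widehat a|_U$, for $a\in S_U$. Near any point of their common domain $V$, a linear combination of these agrees with $\widehat c$, for some $c\in S_V$, as we see by multiplying with a function in $C_c(\sr[V])$. Its norm $\gamma\mapsto\|c\|_{\sr(\gamma)}$ is upper semicontinuous, and continuous if the triple is. So we get a Banach bundle $\rho:B\twoheadrightarrow\Gamma$, and $\widehat{S_U}=\Cz^\rho(U)$ by (B3). For $a\in S_U$, $b\in S_V$ and composable $\alpha\in U$ and $\gamma\in V$,
\[ab\in S_{UV},\qquad\widehat{ab}(\alpha\gamma)=\widehat a(\alpha)\widehat b(\gamma),\qquad a^*\in S_{U^{-1}}\qquad\text{and}\qquad\widehat{a^*}(\alpha^{-1})=\widehat a(\alpha)^*.\]
With (B2), this shows that the product and involution on $B$ are continuous. So $\rho$ is a Fell bundle.

By Lemma \ref{Extension}, $\widehat a\mapsto a$ determines a *-homomorphism $\iota:\Cc(\rho)\to A$. Let $p=\|\iota(\cdot)\|$. By \eqref{Close}, $\|\widehat a(\gamma)-\widehat b(\gamma)\|\leq\|a-b\|_{\sr(\gamma)}\leq\|a-b\|$, so $(\rho,p)$ is a completed Fell bundle. As $\iota[\Sc(\rho)]$ is dense in $S$, $\iota$ extends to a $Z$-linear isomorphism of $C^*_p(\rho)$ onto $A$ taking $\Sl(\rho)$ onto $S$.

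Finally, say the triple is solid and $\Gamma=G$. Any $w\in B_{\alpha\gamma}$ lies in the closed span of $B_\alpha B_\alpha^*w\subseteq B_\alpha B_\gamma$, so $\rho$ is saturated. If $F\subseteq D$ witnesses firmness at $x$ then a multiple of $\sum_{d\in F}d^*d$ has norm at least $1$ near $x$.
\end{proof}

\section{Categorical Duality}\label{CategoricalDuality}

\begin{thm}\label{Duality}
The functor $\mathsf{Ab}$ is an equivalence between $\mathbf{Fell}$ and the full subcategory of $\mathbf{Weyl}$ consisting of developable triples.
\end{thm}

\begin{proof}
Theorem \ref{Representation} identifies the essential image. The functor is faithful, as $z\mapsto z\circ\phi$ determines $\phi$ and then $\beta_*$ determines $\beta$.

For fullness, take a morphism $(\pi,\zeta)$ from $\langle\rho,p\rangle=(A,S,Z)$ to $\langle\rho',p'\rangle=(A',S',Z')$, and let $\phi:Y\to X$ be dual to $\zeta$. If $y\notin Y$ then $\pi(az)_y=0$, for all $z\in Z$, so $\pi(a)_y=0$. If $y\in Y$ then $\pi(a)_y=\pi(az)_y$, for all $z\in Z^{\phi(y)}$. So we have a linear contraction $\pi_y:A_{\phi(y)}\to A'_y$ given by
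\[\pi_y(a_{\phi(y)})=\pi(a)_y.\]
By Proposition \ref{Example}, it restricts to a map $\beta_y:B^{\phi(y)}\to B'^y$. The image of a fibre is a subspace of $S'_y$ and thus lies in a fibre. This proves (M1).

For (M2), take $a,b\in S$ with $v=b_{\phi(y)}\neq0$ and $u=a_{\rg(v)}$. Then $\beta_y(uv)=\pi(a)\pi(b)_y$, which vanishes if $\pi(b)_y$ does. Otherwise let $y'=\rg(\pi(b)_y)$. For all $z\in Z$,
\[\zeta(z)(y')\,\pi(b)_y=\pi(zb)_y=z(\rg(v))\,\pi(b)_y.\]
Thus $y'\in Y$ and $\phi(y')=\rg(v)$. It follows that $\beta_{y'}(v^*)=\pi(b^*)_{y'}=\beta_y(v)^*$ and $\beta_y(uv)=\pi(a)_{y'}\pi(b)_y=\beta_{y'}(u)\beta_y(v)$.

For (M3), take $a\in S$ with $a^{\phi(y)}=u$. By \eqref{BetaLipschitz},
\[\|\beta_{y_\lambda}(u_\lambda)-\pi(a)^{y_\lambda}\|_\infty\leq2\|u_\lambda-a^{\phi(y_\lambda)}\|_\infty\to0.\]
So $(\beta,\phi)$ is a Fell morphism with $\beta_*=\pi$ on $S$. It is therefore bounded, and $\mathsf{Ab}$ takes it to $(\pi,\zeta)$.
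\end{proof}

With full norms, boundedness is automatic, so we also get a fully faithful functor on Fell bundles themselves. Theorems \ref{Tame} and \ref{Representation} further give the following.

\begin{cor}\label{ContinuousCase}
A triple $(A,S,Z)$ comes from a completed continuous Fell bundle if and only if it is a continuous Weyl triple whose partial groupoid embeds in an abstract groupoid.
\end{cor}

\subsection{Solid Bundles}

Call a morphism $(\pi,\zeta)$ \emph{non-degenerate} if $\zeta[Z]A'$ lies in the closed span of $\pi[A]A'$. This always holds when $Z\subseteq A$ and $\zeta=\pi|_Z$, as in \cite{Bic21}.

\begin{thm}\label{SolidDuality}
Completed solid Fell bundles with bounded non-degenerate Fell actors form a category equivalent to that of solid Weyl triples with non-degenerate morphisms. In particular, solid bundles with isomorphic triples are isomorphic as Fell bundles over isomorphic \'etale groupoids.
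\end{thm}

\begin{proof}
Solid bundles have solid triples. The converse is Corollary \ref{SolidGroupoid} together with Theorem \ref{Representation}. So take solid $\rho$ and $\rho'$ and a non-degenerate morphism $(\pi,\zeta)$, with the notation of the previous proof. Note $\pi[D]\subseteq D'$ and $\pi(e_\lambda)c\to c$, for all $c\in\zeta[Z]A'$. Hence each $\beta_y:B_{\phi(y)}\to B'_y$ is non-degenerate.

Take $y\in Y$, $\gamma\in\Gamma\phi(y)$ and an open slice $U\ni\gamma$. We claim that
\begin{equation}\label{FirmImage}
\pi[\Cc^\rho(U)]\text{ is firm at }y.
\end{equation}
As $\rho'$ is solid, some $d\in\zeta[Z]D'$ has $\|d\|_{y'}\geq1$, for all $y'$ near $y$. Taking $e\in D$ with $\|\pi(e)d-d\|<1/2$, we get $\|\pi(e)\|_{y'}\|d\|\geq1/2$ for these $y'$. So $\pi[D]$ is firm at $y$. By saturation and \eqref{Firm}, so is $\{\pi(a^*b):a,b\in\Cc^\rho(U)\}$. The claim follows, as $\|\pi(a^*b)\|_{y'}\leq\|a\|\|\pi(b)\|_{y'}$.

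In particular $\beta_y[B_\gamma]\neq\{0\}$, so it lies over a unique $\gamma\act y\in\Gamma'y$. Certainly $\phi(y)\act y=y$. Putting $y'=\rg(\gamma\act y)$, (M2) yields $\phi(y')=\rg(\gamma)$ and $\gamma^{-1}\act y'=(\gamma\act y)^{-1}$. If $\sr(\alpha)=\rg(\gamma)$ then saturation yields $u\in B_\alpha$ and $v\in B_\gamma$ with $\beta_y(uv)\neq0$. So (M2) also gives $(\alpha\gamma)\act y=(\alpha\act y')(\gamma\act y)$, and the identities required of $\beta$ follow.

Now say $(\gamma_\lambda,y_\lambda)\to(\gamma,y)$. By \eqref{FirmImage}, every subnet has a further subnet on which $\gamma_\lambda\in U$ and $\|\pi(b)\|_{y_\lambda}\geq\ep$, for fixed $b\in\Cc^\rho(U)$ and $\ep>0$. Then $\|\pi(b)\|_y\geq\ep$ too, and along this subnet
\[\gamma_\lambda\act y_\lambda=\pi(b)[y_\lambda]\to\pi(b)[y]=\gamma\act y.\]
So $\act$ is continuous. Thus $V=U\act Y$ is the image of a continuous section of $\sr$ over an open set, as is $V^{-1}=U^{-1}\act Y$, making $V$ an open slice. For $a\in\Cc^\rho(U)$, we have $\supp(\pi(a))\subseteq V$ and hence $\pi(a)\in\Cz^{\rho'}(V)$, by Lemma \ref{Sections}(2). With (B2), this shows that $(v,y)\mapsto\beta_y(v)$ is continuous. So $(\pi,\zeta)$ comes from a Fell actor, which is unique as no $\beta_y[B_\gamma]$ is zero.

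Conversely, say $(\pi,\zeta)$ comes from a non-degenerate Fell actor. By (B3), $\pi[D]D'$ has dense span in $\Cz^{\rho'}(Y)\supseteq\zeta[Z]D'$, so $(\pi,\zeta)$ is non-degenerate.

Lastly, if $(\pi,\zeta)$ is an isomorphism then $\phi$ is a homeomorphism. The maps $\gamma\mapsto\gamma\act y$ and $B_\gamma\ni v\mapsto\beta_y(v)$, where $y=\phi^{-1}(\sr(\gamma))$, are then continuous homomorphisms. Their inverses arise in the same way from $(\pi^{-1},\zeta^{-1})$.
\end{proof}

\subsection{Expectations}

We can now see what an expectation adds. Following \cite{Bic21}, call an expectation $\Phi$ from $A$ onto $D$ \emph{productive} if $\Phi(a)\in\cl(aZ)$, for all $a\in S$.

\begin{cor}\label{Expectations}
Let $(\rho,p)$ be a completed solid Fell bundle.
\begin{enumerate}
\item A productive expectation exists if and only if $\Gamma$ is Hausdorff and $p$ dominates the reduced norm. It is then unique, and it is faithful precisely when $p$ is the reduced norm.
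\item A non-degenerate morphism between two such triples preserves the expectations if and only if $(\gamma,y)\mapsto\gamma\act y$ is injective. In that case $\gamma\act y\mapsto\gamma$ is a proper continuous star-bijective functor on an open subgroupoid of $\Gamma'$.
\end{enumerate}
\end{cor}

\begin{proof}
Say $\Phi$ is productive and $a\in\Cc^\rho(U)$. Then $\Phi(a)$ vanishes off $U\cap X$, while $\Phi(a)z=\Phi(az)=az$, for all $z\in C_0(U\cap X)$. So $\Phi(a)$ is the restriction of $a$ to $X$. If units $x_\lambda$ converged to some $\gamma\in U\setminus X$ then $x_\lambda\to\sr(\gamma)\notin U$. Hence $\|a(x_\lambda)\|=\|\Phi(a)(x_\lambda)\|\to0$, for all $a\in\Cc^\rho(U)$, contradicting the firmness of $B_\gamma$. So $X$ is closed and $\Gamma$ is Hausdorff. The reduced norm is then the norm of the representation induced by $\Phi$, so it is at most $p$. As the canonical expectation is faithful on the reduced algebra, the kernel of this representation is $\{a:\Phi(a^*a)=0\}$.

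Conversely, if $\Gamma$ is Hausdorff and $p$ dominates the reduced norm then restriction to $X$ extends to an expectation $\Phi$. If $a\in\Sc(\rho)$ is supported on a compact slice $K$ then $K\cap X$ and $\sr[K\setminus X]$ are disjoint compact sets. So $\Phi(a)=az$ with $\|z\|\leq1$, and $\Phi$ is productive by approximation.

For (2), recall that no $\beta_y[B_\gamma]$ is zero. So $\pi\circ\Phi=\Phi'\circ\pi$ precisely when $\gamma\act y$ is a unit only for units $\gamma$. This is equivalent to injectivity, as $\alpha\act y=\gamma\act y$ implies $(\alpha^{-1}\gamma)\act y=y$. As it commutes with the local homeomorphisms to $X'$, the map $(\gamma,y)\mapsto\gamma\act y$ is then an open embedding. Finally, $(\gamma,y)\mapsto\gamma$ is proper because $\phi$ is, and for fixed $y$ it is a bijection onto $\Gamma\phi(y)$.
\end{proof}

Conversely, every functor as in (2) defines an actor, where $\gamma\act y$ is the unique lift of $\gamma$ with source $y$. So, on corical bundles with reduced norms and on expectation-preserving morphisms, Theorem \ref{SolidDuality} restricts to the equivalence of \cite{Bic21}.

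\section{Obstructions}\label{Obstructions}

First we show that the firmness required in Theorem \ref{SolidDuality} is sharp. For $\sigma$-unital diagonals over first countable spaces, the groupoid can be lost whenever firmness fails.

\begin{prp}\label{Sharp}
Let $X$ be first countable and let $D$ be a $\sigma$-unital $C_0(X)$-algebra with non-zero fibres which is not firm at $x$. Then there are two saturated Fell bundles with diagonal $D$ and the same reduced triple whose groupoids are not isomorphic over $X$.
\end{prp}

\begin{proof}
Let $h\in D$ be strictly positive. As $\|h\|_y$ is positive everywhere but not bounded away from $0$ near $x$, we have distinct $x_n\neq x$ with $x_n\to x$ and $\|h\|_{x_n}\to0$. Then $\|d\|_{x_n}\to0$, for all $d\in D$. Let $F=\{x\}\cup\{x_n:n\in\mathbb{N}\}$, and let $\Gamma$ be the group bundle over $X$ with fibre $\{y,g_y\}\cong\mathbb{Z}/2$ at each $y\in F$ and trivial fibres elsewhere. For $E\subseteq F$, let
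\[U_E=(X\setminus E)\cup\{g_y:y\in E\}.\]
The sets $U_E\cap\sr^{-1}[O]$, for open $O\subseteq X$, generate one \'etale topology as $E$ runs over the clopen subsets of $F$, and another as $E$ runs over the finite subsets. We have $g_{x_n}\to g_x$ only in the first, so the groupoids are not isomorphic over $X$. Pull the C*-bundle of $D$ back along $\sr$ to both.

For $d\in D$, let $d_E$ be the section with values $d_{\sr(\gamma)}$ on $U_E$ and zero elsewhere. The set of all $d_E$, for arbitrary $E\subseteq F$, is uniformly closed and contains $\Sc(\rho)$ in both cases. Any $E$ agrees on $\{x,x_1,\ldots,x_n\}$ with a clopen set and with a finite set. As $\|d\|_{x_n}\to0$, it follows that $\Sl(\rho)$ is the set of all $d_E$ in both cases. The regular representations do not involve the topology, so the reduced triples coincide.
\end{proof}

Without tameness, Theorem \ref{Tame} also fails.

\begin{xpl}
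Let $X=\mathbb{N}\cup\{\infty\}$ and $D=c_0\oplus\mathbb{C}$, with the second summand at $\infty$. Enlarge $D$ to $A=c_0(\mathbb{N}\setminus\{1\})\oplus M_2$, where $M_2$ is indexed by $\{1,\infty\}$. Let $S$ consist of the elements whose matrix part is diagonal or antidiagonal. Then $(A,S,C(X))$ is a Weyl triple and $G$ is a groupoid. It has no development, as no homeomorphism between open subsets of $X$ takes $1$ to $\infty$.
\end{xpl}

One might still hope to replace developability by a few more axioms like those of Definition \ref{WeylTriple}. The next result rules this out. Its first step is Evans' argument \cite{Eva} relating embeddability to the word problem. The second encodes a presentation in matrix units, as is done for group gradings in \cite{GS}. See \cite{BW} for a related theorem on finite developments of pseudogroups.

\begin{thm}\label{Undecidable}
No algorithm decides whether a Weyl triple comes from a Fell bundle, even when $Z=\mathbb{C}$, $A$ is a finite direct sum of matrix algebras of size at most $3$, and $S$ is a finite union of spans of matrix units.
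\end{thm}

\begin{proof}
A \emph{table} is a finite set $P$ with an involution $*$, an element $1=1^*$ and a subset $T\subseteq P^3$. A \emph{realisation} is a map $j$ from $P$ to a group such that $j(1)=1$, $j(p^*)=j(p)^{-1}$ and $j(p)j(q)j(r)=1$, for all $(p,q,r)\in T$. The table \emph{embeds} if it has an injective realisation.

By the Novikov-Boone theorem, there is a finitely presented group $H$ with unsolvable word problem. Given a word $w$, form a table with symbols for the generators, the prefixes of $w$ and of the relators, and their formal inverses. Let $T$ consist of $(v,g,(vg)^*)$, for each prefix $vg$ ending in a letter $g$, and $(r,1,1)$, for each relator $r$. Realisations then correspond to homomorphisms on $H$. So $w\neq1$ in $H$ precisely when one of the finitely many quotient tables keeping $w$ and $1$ distinct embeds. Thus it is undecidable whether a table embeds.

Given a table, add all $(p,p^*,1)$ to $T$, and close $T$ under rotation and under $(p,q,r)\mapsto(r^*,q^*,p^*)$. This does not change its realisations. If two distinct triples now share their first two entries then the table does not embed, so we may assume this does not happen. Then the triples containing $1$ are just the rotations of the $(p,p^*,1)$, and all other triples $(p,q,r)\in T$ have $q\neq p^*$.

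Let $A$ be the direct sum of $\mathbb{C}$, a copy of $M_2$ for each $p\neq1$, and a copy of $M_3$ for each $(p,q,r)\in T$ not containing $1$. In $M_2$, label $e_{12}$ by $p$. In $M_3$, label $e_{12},e_{23},e_{31}$ by $p,q,r$. Give their adjoints the starred labels and give all diagonal matrix units the label $1$. Let $E_p$ be the span of the matrix units labelled $p$, and let $S=\bigcup_pE_p$.

Whenever $e_{ij}$ and $e_{jk}$ lie in one summand, the labels of $e_{ij},e_{jk},e_{ki}$ form a triple in $T$. Every triple in $T$ arises in this way. Hence $E_pE_q\neq\{0\}$ precisely when $(p,q,r)\in T$ for some $r$. This $r$ is unique, so $E_pE_q\subseteq E_{r^*}$. Thus $S$ is a *-semigroup with $D=E_1$. No label is repeated in a row or column, so the norm of any $u\in S$ is the largest modulus of its entries. Therefore $\|u-v\|\geq\|u\|$ when $u\in E_p$, $v\in E_q$ and $p\neq q$. As in Proposition \ref{Example}, it follows that $(A,S,\mathbb{C})$ is a Weyl triple with $G=\{E_p:p\in P\}$. Its developments are exactly the injective realisations of the table. By Theorem \ref{Duality}, it comes from a Fell bundle precisely when the table embeds.
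\end{proof}

These triples are continuous and have faithful productive expectations. They are also semialgebraic. So, by Tarski's decision procedure for the real field, any first order statement about their operations, norms, expectations and subsets $S$ and $Z$ can be checked algorithmically. Hence no finite list of such statements characterises the triples of arbitrary Fell bundles, even over discrete groups.

\section*{Concluding Remarks}

The three axioms of a Weyl triple always produce the non-zero fibres and their products. For solid triples these already form an \'etale groupoid, and for tame triples only an algebraic embedding problem remains. For triples that are not tame, Theorem \ref{Duality} still holds, but developability then involves a topological extension problem as well. Proposition \ref{Sharp} shows that its solutions need not be unique, and we have no simpler criterion for their existence.

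We have also kept $Z$ as part of the data and required the unit space to be Hausdorff. Since \cite{Bic23} constructs section algebras without any separation assumption, it is natural to ask whether pairs $(A,S)$ alone admit a duality in that setting.

\begin{thebibliography}{BCLM24}

\bibitem[Bic21]{Bic21} T. Bice, \emph{Dauns-Hofmann-Kumjian-Renault duality for Fell bundles and structured C*-algebras}, arXiv preprint, April 2021.

\bibitem[Bic23]{Bic23} T. Bice, \emph{Sections of Fell bundles over \'etale groupoids}, arXiv:2312.01161.

\bibitem[BCLM24]{BCLM} T. Bice, L. O. Clark, Y.-F. Lin and K. McCormick, \emph{Cartan semigroups and twisted groupoid C*-algebras}, arXiv:2407.05024.

\bibitem[BS19]{BiSt} T. Bice and C. Starling, \emph{General non-commutative locally compact locally Hausdorff Stone duality}, Adv. Math. 341 (2019).

\bibitem[BW17]{BW} M. R. Bridson and H. Wilton, \emph{Undecidability and the developability of permutoids and rigid pseudogroups}, Forum Math. Sigma 5 (2017).

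\bibitem[BS05]{BuSt} M. R. Buneci and P. Stachura, \emph{Morphisms of locally compact groupoids endowed with Haar systems}, arXiv preprint, 2005.

\bibitem[BE12]{BE} A. Buss and R. Exel, \emph{Fell bundles over inverse semigroups and twisted \'etale groupoids}, J. Operator Theory 67 (2012), arXiv:0903.3388.

\bibitem[BM17]{BM} A. Buss and R. Meyer, \emph{Inverse semigroup actions on groupoids}, Rocky Mountain J. Math. 47 (2017), arXiv:1410.2051.

\bibitem[DH68]{DH} J. Dauns and K. H. Hofmann, \emph{Representation of rings by sections}, Mem. Amer. Math. Soc. 83 (1968).

\bibitem[Eva53]{Eva} T. Evans, \emph{Embeddability and the word problem}, J. London Math. Soc. 28 (1953).

\bibitem[Exe11]{Exe} R. Exel, \emph{Noncommutative Cartan subalgebras of C*-algebras}, New York J. Math. 17 (2011), arXiv:0806.4143.

\bibitem[EP19]{EP} R. Exel and D. R. Pitts, \emph{Characterizing groupoid C*-algebras of non-Hausdorff \'etale groupoids}, arXiv:1901.09683.

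\bibitem[FD88]{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of *-algebras, locally compact groups, and Banach *-algebraic bundles}, Vol. 1, Academic Press, 1988.

\bibitem[GS17]{GS} A. Gordienko and O. Schnabel, \emph{On weak equivalences of gradings}, arXiv:1704.07170.

\bibitem[Kum86]{Kum86} A. Kumjian, \emph{On C*-diagonals}, Canad. J. Math. 38 (1986).

\bibitem[Kum98]{Kum98} A. Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem[KM20]{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Noncommutative Cartan C*-subalgebras}, Trans. Amer. Math. Soc. 373 (2020), arXiv:1908.07217.

\bibitem[Ren08]{Ren} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. 61 (2008).

\bibitem[Tay23]{Tay} J. Taylor, \emph{Functoriality for groupoid and Fell bundle C*-algebras}, arXiv:2310.03126.

\bibitem[Wil07]{Wil} D. P. Williams, \emph{Crossed products of C*-algebras}, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

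\bibitem[Zak90]{Zak} S. Zakrzewski, \emph{Quantum and classical pseudogroups I}, Comm. Math. Phys. 134 (1990).

\end{thebibliography}

\end{document}
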